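\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\be}{\mathbf e}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Fin}{F^{\rm in}}
\newcommand{\wn}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\title[The Zozulya--Anderson System]{Global Well-Posedness for the Two-Dimensional Zozulya--Anderson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Zozulya--Anderson system of photorefractive optics is globally well-posed in $H^s(\R^2)$ for every $s>0$, in the focusing and defocusing cases and for data of any size. This settles the question of global existence left open in \cite{BS}, where local solutions were constructed in $H^2$. When the finite response time of the crystal is retained, we obtain global solutions for two counterpropagating beams in $H^1$, and we show that a single beam converges exponentially fast to the steady solution.
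\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This paper deals with the Cauchy problem for the Zozulya--Anderson system
\begin{equation}\label{ZA}
\begin{cases}
i\partial_zA+\Delta A=-aA\,\partial_1\varphi, & z\in\R,\ x=(x_1,x_2)\in\R^2,\\
\dv\big((1+|A|^2)\nabla\varphi\big)=\partial_1|A|^2, & a=\pm1,\\
A(0,x)=A_0(x).
\end{cases}
\end{equation}
The complex function $A$ is the envelope of a light beam travelling in the direction $z$, the real function $\varphi$ is an electrostatic potential, and $\nabla$, $\dv$, $\Delta$ act in $x$. The beam crosses a photorefractive crystal placed in an electric field. It raises the conductivity to $1+|A|^2$, and the resulting redistribution of the field changes the refractive index. The case $a=1$ is focusing and the case $a=-1$ is defocusing. We refer to \cite{ZA,SMK,BS} for the derivation and for the role of the model in the study of optical solitons.

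For weak beams one may replace $1+|A|^2$ by $1$. This gives the elliptic--elliptic Davey--Stewartson system
\begin{equation}\label{DS}
i\partial_zA+\Delta A=-aA\,\partial_1\varphi,\qquad \Delta\varphi=\partial_1|A|^2,
\end{equation}
which is $L^2$-critical and has blow-up solutions when $a=1$ (see \cite{GS}).

Both systems conserve the \emph{mass} $\int|A|^2dx$. No conserved energy is known for \eqref{ZA}. Along its smooth solutions, the energy of \eqref{DS} evolves according to
\begin{equation}\label{energy}
\frac{d}{dz}\int_{\R^2}\Big(|\nabla A|^2-\frac a2|A|^2\partial_1\varphi\Big)dx
=\frac a2\int_{\R^2}|\nabla\varphi|^2\,\partial_z|A|^2\,dx .
\end{equation}

System \eqref{ZA} describes the steady state of the crystal. If the response time $\mu>0$ is taken into account, the unknowns also depend on the time $t$, and the second equation becomes
\begin{equation}\label{relax}
\mu\,\partial_t\dv(\varepsilon\nabla\varphi)+\dv\big((1+|A|^2)\nabla\varphi\big)=\partial_1|A|^2 .
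\end{equation}
Here the normalized dielectric tensor $\varepsilon$ is a constant symmetric matrix with $0<\varepsilon\le \mathrm{Id}$. This is equation (A6) of \cite{SMK} in the limit of short Debye length, without the photogalvanic term.

Section 1.1 recalls what is known about these problems, and Section 1.2 presents our results.

\subsection{Earlier results}

In one transverse dimension the equation for $\varphi$ can be integrated, and $\partial_1\varphi=|A|^2/(1+|A|^2)$. One obtains the saturated Schr\"odinger equation, whose nonlinearity is globally Lipschitz. It is globally well-posed in $L^2$ and in $H^1$ (see \cite[Theorem 1]{BS}). In two dimensions, Bid\'egaray-Fesquet and Saut proved the following local result.

\begin{theorem}[Bid\'egaray-Fesquet--Saut, 2007]\label{thBS}
For $A_0\in H^2(\R^2)$ there exist $Z>0$ and a unique solution of \eqref{ZA} with $A,\nabla\varphi\in C([0,Z];H^2(\R^2))$. It conserves the mass, and
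\[
\int_{\R^2}\big(1+\tfrac12|A|^2\big)|\nabla\varphi|^2dx\le\tfrac12\int_{\R^2}|A_0|^2dx .
\]
\end{theorem}

The space $H^2$ is used in \cite{BS} to make the map $A\mapsto\nabla\varphi$ locally Lipschitz, and it is left open there whether the solutions are global. The one-dimensional argument does not extend, because in the plane there is no pointwise saturation. Already in \eqref{DS} the field $\nabla\varphi$ is a singular integral of $|A|^2$. In \eqref{ZA} it solves an elliptic equation whose coefficient has neither an upper bound nor a modulus of continuity controlled by the mass. To our knowledge Theorem \ref{thBS} has not been improved, and no well-posedness result is available for \eqref{relax}.

\subsection{Main results}

We show that solutions of \eqref{ZA} never blow up. More precisely, \eqref{ZA} is globally well-posed in $H^s(\R^2)$ for every $s>0$, uniqueness holds among solutions that are merely continuous in $L^2$, and the $H^1$ norm grows at most exponentially (Theorem \ref{th1}). In particular, the collapse of \eqref{DS} is absent from the model that it approximates.

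For the system with relaxation we construct global solutions for two mutually incoherent beams entering through opposite faces of the crystal. With a single beam, the solution converges to that of \eqref{ZA} at the rate $e^{-t/\mu}$, for any mass and any length of the crystal (Theorem \ref{th2}). This justifies the steady model as the long-time limit of the time-dependent one.

The main difficulty is the following. The difference $w$ of two solutions is driven by the product $w\nabla\varphi$, and the mass controls $\nabla\varphi$ only in $L^2$. One would therefore like to use the endpoint Strichartz estimate in $L^2_zL^\infty_x$, which is false \cite{MS}. We use $L^p_x$ instead, at the price of a factor $\sqrt p$, and take $p$ comparable to $\log y$, where $y$ is the norm to be estimated. On an interval of length $\ell$ the solution map then has Lipschitz constant $y^{C\ell}$, where $C$ depends only on the mass. Comparing a solution with its translates gives $y\lesssim y^{C\ell}$, which bounds $y$ when $C\ell<1$.

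The logarithmic choice of $p$ goes back to Yudovich \cite{Y} and is related to the argument of Brezis and Gallouet \cite{BG}. Joly, M\'etivier and Rauch \cite{JMR} used a Strichartz estimate with logarithmic loss in a similar way for Maxwell's equations in a ferromagnet. The replacement of a conserved energy by an estimate on intervals whose length depends only on the mass follows the treatment of the Schr\"odinger--Debye system by Corcho, Oliveira and Drumond Silva \cite{COS}.

\section{\textbf{Global well-posedness for the steady system}}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and $\|\cdot\|=\|\cdot\|_2$. We set $L^q_IL^p=L^q(I;L^p(\R^2))$, $\langle A\rangle=(1+|A|^2)^{1/2}$, $\be=(1,0)$ and $\tau_hf=f(\cdot-h)$. Let $\cG$ be the space of curl-free fields in $L^2(\R^2;\R^2)$, which is the closure of the gradients of test functions. We work with $F=(F_1,F_2)=\nabla\varphi$ instead of $\varphi$.

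For $A\in L^2$, the set $\cG_A=\{K\in\cG: AK\in L^2\}$ is a Hilbert space with norm $\|\langle A\rangle K\|$. By the Riesz theorem there is a unique $F=F[A]\in\cG_A$ such that
\begin{equation}\label{weak}
\int\langle A\rangle^2F\cdot K\,dx=\int|A|^2K_1\,dx\qquad\text{for all }K\in\cG_A .
\end{equation}
It solves the second equation of \eqref{ZA} in the sense of distributions. If $A$ is bounded, then $\cG_A=\cG$ and $F[A]$ is the only distributional solution in $\cG$. We put
\[
N[A]=-aF_1[A]\,A,\qquad W[A]=\big(A,\;F[A],\;AF[A]\big).
\]
A \emph{solution} of \eqref{ZA} on an interval $I$ is a function $A\in C(I;L^2)$ such that $F[A]$ is measurable in $z$ and $i\partial_zA+\Delta A=N[A]$ in the sense of distributions. The solutions of Theorem \ref{thBS} are of this kind.

\begin{theorem}\label{th1}
Let $a=\pm1$, $s>0$ and $A_0\in H^s(\R^2)$. Then \eqref{ZA} has a unique solution $A$ on $\R$. It conserves the mass, and for every $Z>0$ the following hold.
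\begin{enumerate}
\item[(i)] $A\in C(\R;H^s)$, and the map $A_0\mapsto A$ is continuous from $H^s$ to $C([-Z,Z];H^s)$.
\item[(ii)] There is $\Lambda=\Lambda(s,Z,\|A_0\|_{H^s})$ such that every solution $B$ on $[0,Z]$ satisfies
\[
\sup_{0\le z\le Z}\|A(z)-B(z)\|\le\Lambda\|A_0-B(0)\| .
\]
\item[(iii)] If $s\ge1$, then $F[A]\in L^4([-Z,Z]\times\R^2)$ and, with an absolute constant $C$,
\[
\|\nabla A(z)\|\le\|\nabla A_0\|\exp\big(C(1+\|A_0\|^6)(1+|z|)\big).
\]
\end{enumerate}
\end{theorem}

Since $\overline{A(-z)}$ is a solution whenever $A(z)$ is, we only consider $z\ge0$.

\subsection{Preliminary estimates}

The first part of the next lemma is essentially the bound of \cite{BS}. In the second part it is important that the right-hand side involves only the field generated by $A$.

\begin{lemma}\label{ell}
For $A\in L^2$ we have
\begin{equation}\label{Wbound}
\|N[A]\|\le\|A\|,\qquad \|W[A]\|\le\sqrt2\,\|A\| .
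\end{equation}
If $A\in L^2\cap L^\infty$, $B\in L^2$ and $w=A-B$, then
\begin{equation}\label{Wdiff}
\|N[A]-N[B]\|\le\|W[A]-W[B]\|\le3\big(\|w\|+\|w\,W[A]\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Taking $K=F$ in \eqref{weak} gives $\|F\|^2+\|AF\|^2\le\|A\|\|AF\|$. Hence $\|AF\|\le\|A\|$, and \eqref{Wbound} follows.

Let $F=F[A]$, $G=F[B]$ and $H=F-G$. We may assume that $wW[A]\in L^2$. Then $BF=AF-wF\in L^2$, so $H$ belongs to $\cG_B$, as well as to $\cG_A=\cG$. Using it as test field in both equations, we find
\[
\int\langle B\rangle^2|H|^2dx=\int(|A|^2-|B|^2)(\be-F)\cdot H\,dx .
\]
Now $\big||A|^2-|B|^2\big|\le|w|(|A|+|B|)\le|w|\langle A\rangle\langle B\rangle$ and $\langle A\rangle|\be-F|\le1+\sqrt2\,|W[A]|$. Therefore
\[
\|\langle B\rangle H\|\le\|w\|+\sqrt2\,\|wW[A]\| .
\]
Since $W[A]-W[B]=(w,\,H,\,BH+wF)$, we obtain \eqref{Wdiff}.
\end{proof}

\begin{lemma}\label{ellreg}
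If $A\in H^\infty$, then $F=F[A]\in H^\infty$ and, for every integer $k\ge2$,
\begin{align}
\|\nabla F\|_{3/2}&\le C\|A\|\,\|\nabla A\|_6,\label{CZ}\\
\|N[A]\|_{H^k}&\le C(k,\|A\|_{H^2})\,\|A\|_{H^k}.\label{tame}
\end{align}
\end{lemma}

\begin{proof}
The equation for $F$ is uniformly elliptic and all derivatives of its coefficient are bounded, so $F\in H^\infty$. With $g=\log(1+|A|^2)$ it reads
\[
\dv F=\nabla g\cdot(\be-F),\qquad \operatorname{curl}F=0 .
\]
Since $|\nabla g|\le\min\{2|A|,1\}|\nabla A|$, we have $|\dv F|\le(2|A|+|F|)|\nabla A|$. The Calder\'on--Zygmund inequality and \eqref{Wbound} give \eqref{CZ}.

Next, $\|g\|_{H^k}\le C(k,\|A\|_\infty)\|A\|_{H^k}$ by Moser's estimate. The Leibniz inequality \cite{GO} yields
\[
\|F\|_{H^k}\le C\Big(\|F\|+\|g\|_{H^k}(1+\|F\|_\infty)+\|\nabla g\|_4\|F\|_{W^{k-1,4}}\Big).
\]
We have $\|\nabla g\|_4\le C\|A\|_{H^2}$, and $\|F\|_{W^{k-1,4}}\le\eta\|F\|_{H^k}+C_\eta\|F\|$ for every $\eta>0$. Thus
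\[
\|F\|_{H^k}\le C(k,\|A\|_{H^2})\|A\|_{H^k}(1+\|F\|_\infty).
\]
The case $k=2$ and the inequality $\|F\|_\infty^2\le C\|F\|\|F\|_{H^2}$ show that $\|F\|_\infty\le C(\|A\|_{H^2})$. The product rule in $H^k$ now gives \eqref{tame}.
\end{proof}

From now on, $p$ and $q$ always denote exponents such that
\begin{equation}\label{pq}
4\le p<\infty,\qquad \frac1p+\frac1q=\frac12 .
\end{equation}
We need the usual Strichartz estimates (see \cite{Caz}) together with the dependence of the constant on $p$.

\begin{lemma}\label{str}
Let $I=[z_0,z_1]$, and let $w\in C(I;L^2)$ solve $(i\partial_z+\Delta)w=f+g$. Then, with an absolute constant $C$,
\[
\|w\|_{L^\infty_IL^2}+p^{-1/2}\|w\|_{L^q_IL^p}\le C\big(\|w(z_0)\|+\|f\|_{L^1_IL^2}+\|g\|_{L^{4/3}_IL^{4/3}}\big).
\]
\end{lemma}

\begin{proof}
We have $\|e^{iz\Delta}\|_{L^{p'}\to L^p}\le|z|^{-\lambda}$ with $\lambda=1-2/p$. By the Hardy--Littlewood--Sobolev inequality in the form \cite[Theorem 4.3]{LL}, convolution with $|z|^{-\lambda}$ maps $L^{q'}(\R)$ to $L^q(\R)$ with norm at most $8/(1-\lambda)=4p$. The $TT^*$ argument gives $\|e^{iz\Delta}w_0\|_{L^q_\R L^p}\le2\sqrt p\,\|w_0\|$. The contribution of $f$ follows from Minkowski's inequality. That of $g$ follows from the dual of the case $p=4$ and the Christ--Kiselev lemma \cite{CK}, whose constant for maps from $L^{4/3}$ to $L^q$ is bounded uniformly in $q\ge2$.
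\end{proof}

For $I=[z_0,z_1]$ we define
\[
\|w\|_{S(I)}=\|w(z_0)\|+\|(i\partial_z+\Delta)w\|_{L^1_IL^2},
\]
so that $\|w\|_{L^\infty_IL^2}\le\|w\|_{S(I)}$ and $\|w\|_{L^q_IL^p}\le C\sqrt p\,\|w\|_{S(I)}$. Let $(\Delta_j)_{j\ge0}$ be an inhomogeneous Littlewood--Paley decomposition in $x$. For $j\ge1$ we have $\Delta_jw=\int\psi(h)(\tau_{2^{-j}h}w-w)\,dh$ with a fixed Schwartz function $\psi$. Hence, for $0<\alpha\le1$ and $X=S(I)$ or $X=L^1_IL^2$,
\begin{equation}\label{LP}
\|\Delta_jw\|_X\le C2^{-j\alpha}\sup_{h\ne0}|h|^{-\alpha}\|\tau_hw-w\|_X,\qquad j\ge1 .
\end{equation}

\subsection{Stability and a priori estimates}

Let $P_n$ be the Fourier projection on the square $[-n,n]^2$. We approximate \eqref{ZA} by
\begin{equation}\label{gal}
i\partial_zA_n+\Delta A_n=P_nN[A_n],\qquad A_n(0)=P_nA_0 .
\end{equation}
On $P_nL^2$ we have $\|w\|_\infty\le Cn\|w\|$. By Lemma \ref{ell}, $W$ and $N$ are therefore Lipschitz on bounded subsets of $P_nL^2$, and \eqref{gal} is an ordinary differential equation in this space. It conserves $\|A_n\|$ because $F_1$ is real, so $A_n$ is global. Applying \eqref{Wdiff} to $A_n$ and $\tau_hA_n$, we see that $W[A_n]$ is bounded in $H^1$, with a bound depending on $n$.

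Theorem \ref{th1} rests on the next two propositions.

\begin{proposition}\label{stab}
Let $I=[z_0,z_1]$, and let $P$ be the identity or one of the $P_n$. Let $A,B\in C(I;L^2)$, with $F[A]$, $F[B]$ measurable and $A(z)\in L^\infty$ for almost every $z$. If $w=A-B$ satisfies
\[
(i\partial_z+\Delta)w=P\big(N[A]-N[B]\big)+f,
\]
then
\[
\|w\|_{S(I)}+\|W[A]-W[B]\|_{L^1_IL^2}\le C_1e^{C_1\Gamma}\big(\|w(z_0)\|+\|f\|_{L^1_IL^2}\big),
\]
where $C_1\ge1$ is an absolute constant and
\begin{equation}\label{Gamma}
\Gamma=\int_I\big(1+p\,\|W[A]\|_q^2\big)\,dz .
\end{equation}
\end{proposition}

\begin{proposition}\label{apriori}
Let $0<\alpha\le1$, $\frac1r=\frac12-\frac\alpha4$ and $A_0\in H^\alpha$. For every $Z>0$,
\[
\sup_n\int_0^Z\|W[A_n]\|_r\,dz\le C(\alpha,Z,\|A_0\|_{H^\alpha}).
\]
\end{proposition}

\subsection{Proof of Proposition \ref{stab}}

We may assume that the right-hand side is finite. Then $\|w\|_{S(I)}<\infty$ by \eqref{Wbound}. Given $0<\gamma\le1$, divide $I$ into at most $1+\Gamma/\gamma$ consecutive intervals $J$, each contributing at most $\gamma$ to \eqref{Gamma}. In particular $|J|\le\gamma$, and so
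\[
\|w\|_{L^2_JL^p}\le\|w\|_{L^q_JL^p}\le C\sqrt p\,\|w\|_{S(J)} .
\]
By \eqref{Wdiff}, \eqref{pq} and H\"older's inequality,
\begin{equation}\label{onJ}
\|W[A]-W[B]\|_{L^1_JL^2}\le3\big(|J|+C\sqrt p\,\|W[A]\|_{L^2_JL^q}\big)\|w\|_{S(J)} .
\end{equation}
Fix the absolute constant $\gamma$ so that $3(\gamma+C\sqrt\gamma)\le\frac12$. The equation for $w$ then gives
\[
\|w\|_{S(J)}\le2\big(\|w(\min J)\|+\|f\|_{L^1_JL^2}\big).
\]
Since $\|w(\max J)\|\le\|w\|_{S(J)}$, we can iterate this inequality and sum over $J$. \qed

\subsection{Proof of Proposition \ref{apriori}}

We write $A=A_n$ and $W=W[A_n]$; no constant below depends on $n$. Let $m=1+\sqrt2\,\|A_0\|$, so that $\|W(z)\|\le m$ for all $z$, and let
\[
[f]_\alpha=\sup_{h\ne0}|h|^{-\alpha}\|\tau_hf-f\|\le2\|f\|_{H^\alpha}.
\]
Consider an interval $I=[z_0,z_0+\ell]$ of length
\begin{equation}\label{length}
\ell=\frac{\alpha}{48\,C_1m^2},
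\end{equation}
and set
\[
y=3+\frac1{m\ell}\int_I\|W\|_r\,dz,\qquad p=\frac8\alpha\log y,\qquad \theta=\frac4{\alpha p}=\frac1{2\log y}\le\frac12 .
\]
The number $y$ is finite because $W$ is bounded in $H^1$. We have $\frac1q=\frac{1-\theta}2+\frac\theta r$. By interpolation and Jensen's inequality,
\[
\int_I\|W\|_q^2\,dz\le m^2\int_I\Big(\frac{\|W\|_r}{m}\Big)^{2\theta}dz\le m^2\ell\,y^{2\theta}\le3m^2\ell .
\]
Hence $\Gamma\le1+24\alpha^{-1}m^2\ell\log y$, and \eqref{length} gives $e^{C_1\Gamma}\le e^{C_1}y^{1/2}$.

The translate $\tau_hA$ solves the same equation as $A$, and $W[\tau_hA]=\tau_hW$. Proposition \ref{stab} therefore yields
\begin{equation}\label{transl}
\sup_{z\in I}\|\tau_hA(z)-A(z)\|+\|\tau_hW-W\|_{L^1_IL^2}\le Cy^{1/2}\,[A(z_0)]_\alpha\,|h|^\alpha .
\end{equation}
By Bernstein's inequality, $\|\Delta_0W\|_r\le Cm$ and $\|\Delta_jW\|_r\le C2^{j\alpha/2}\|\Delta_jW\|$. Using \eqref{LP} and \eqref{transl}, and summing over $j$, we get
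\[
y\le C(\alpha,m)\big(1+y^{1/2}[A(z_0)]_\alpha\big).
\]
It follows that $y^{1/2}\le C(\alpha,m)(1+[A(z_0)]_\alpha)$. Returning to \eqref{transl}, we conclude that
\[
\int_I\|W\|_r\,dz+[A(z_0+\ell)]_\alpha\le C(\alpha,m)\big(1+[A(z_0)]_\alpha\big)^2 .
\]
The length $\ell$ is the same at every step, so finitely many steps cover $[0,Z]$. \qed

\subsection{Proof of Theorem \ref{th1}}

Let $I=[0,Z]$ and $\alpha=\min\{s,1\}$, and fix $p=8/\alpha$. We denote by $\Lambda$ any constant depending only on $\alpha$, $Z$ and an upper bound for $\|A_0\|_{H^\alpha}$. For this value of $p$ we have $\|W\|_q^2\le\|W\|\|W\|_r$. Thus Proposition \ref{apriori} gives
\begin{equation}\label{Wq}
\|W[A_n]\|_{L^2_IL^q}\le\Lambda ,
\end{equation}
and Proposition \ref{stab} holds for $A=A_n$ with a constant $\Lambda$.

\smallskip
\noindent\textbf{Step 1: existence, uniqueness and (ii).}
Comparing $A_n$ with its translates and using \eqref{LP}, we obtain
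\begin{equation}\label{dyadic}
\|\Delta_jA_n\|_{S(I)}+\|\Delta_jW[A_n]\|_{L^1_IL^2}\le\Lambda2^{-j\alpha},\qquad j\ge0 .
\end{equation}
For $k>n$, apply Proposition \ref{stab} to $A_n$ and $A_k$, with $P=P_k$ and $f=(P_n-P_k)N[A_n]$. By \eqref{dyadic} we have $\|f\|_{L^1_IL^2}\le\Lambda n^{-\alpha}$, and hence $\|A_n-A_k\|_{S(I)}\le\Lambda n^{-\alpha}$. So $A_n$ converges in $S(I)$ to some $A\in C(I;L^2)$ with $A(0)=A_0$ and $\|A(z)\|=\|A_0\|$.

As in \eqref{onJ}, estimates \eqref{Wdiff} and \eqref{Wq} bound $\|W[A_n(z)]-W[A(z)]\|$ by a function whose integral over $I$ is at most $\Lambda\|A_n-A\|_{S(I)}$. Therefore $W[A]$ is measurable, $W[A_n]\to W[A]$ in $L^1_IL^2$, and $A$ is a solution. The bounds \eqref{Wq} and \eqref{dyadic} pass to the limit. By Bernstein's inequality and Lemma \ref{str},
\[
\|\Delta_jA\|_{L^q_IL^\infty}\le\Lambda2^{2j/p}2^{-j\alpha}=\Lambda2^{-3j\alpha/4},
\]
so $A(z)\in L^\infty$ for almost every $z$. Proposition \ref{stab} now applies to $A$ and to any other solution $B$. This proves (ii), and with it uniqueness.

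\smallskip
\noindent\textbf{Step 2: proof of (i).}
As in Kato \cite{K}, we reach $H^2$ through the derivative in $z$. Apply Proposition \ref{stab} to $A_n(z)$ and $A_n(z+h)$, divide by $h$ and let $h\to0$. This gives $\|\partial_zA_n(z)\|\le\Lambda\|\partial_zA_n(0)\|$. By \eqref{gal} and \eqref{Wbound}, it follows that
\begin{equation}\label{H2}
\|A_n\|_{L^\infty_IH^2}\le\Lambda\|A_0\|_{H^2}.
\end{equation}
For integers $k\ge3$, estimate \eqref{tame} and Gronwall's lemma then give
\begin{equation}\label{Hk}
\|A_n\|_{L^\infty_IH^k}\le C(k,Z,\|A_0\|_{H^2})\|A_0\|_{H^k}.
\end{equation}
Both bounds also hold for $A$.

We now use the Bona--Smith argument \cite{BoS}. Let $k=2$ if $s<2$, and let $k>s$ be an integer otherwise. Denote by $A^j$ the solution with datum $P_{2^j}A_0$, and put
\[
c_j=2^{js}\|(1-P_{2^j})A_0\|+2^{j(s-k)}\|P_{2^{j+1}}A_0\|_{H^k}.
\]
Then $\sum_jc_j^2\le C\|A_0\|_{H^s}^2$, and the series converges uniformly on compact subsets of $H^s$. By (ii), \eqref{H2} and \eqref{Hk}, for $z\in I$,
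\[
2^{ls}\|\Delta_l(A^{j+1}-A^j)(z)\|\le C\min\{2^{(l-j)s},\,2^{(j-l)(k-s)}\}\,c_j ,
\]
where $C=C(s,Z,\|A_0\|_{H^s})$. Since $A^j\to A$ in $C(I;L^2)$, Young's inequality for sequences gives
\[
\sup_{z\in I}\|A(z)-A^{j_0}(z)\|_{H^s}^2\le C\sum_{j\ge j_0}c_j^2 .
\]
For fixed $j_0$, interpolation between $L^2$ and $H^k$ shows that $A^{j_0}$ belongs to $C(I;H^s)$ and depends continuously on $A_0$. Assertion (i) follows.

\smallskip
\noindent\textbf{Step 3: proof of (iii).}
Suppose first that $A_0\in H^\infty$, and let $M=\|A_0\|$. On any interval $J$, H\"older's inequality, \eqref{Wbound} and \eqref{CZ} give
\begin{align*}
\|F_1\nabla A\|_{L^{4/3}_JL^{4/3}}&\le CM|J|^{1/2}\|\nabla A\|_{L^4_JL^4},\\
\|A\nabla F_1\|_{L^{3/2}_JL^{6/5}}&\le CM\|A\|_{L^3_JL^6}\|\nabla A\|_{L^3_JL^6}.
\end{align*}
The norms on the left are dual Strichartz norms. Hence the norm $X_J$ of $\nabla A$ in $L^\infty_JL^2\cap L^4_JL^4\cap L^3_JL^6$ satisfies
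\[
X_J\le C\|\nabla A(\min J)\|+CM\big(|J|^{1/2}+\|A\|_{L^3_JL^6}\big)X_J .
\]
By \eqref{Wbound} and Lemma \ref{str}, the $L^3L^6$ norm of $A$ on a unit interval is at most $CM$. Such an interval can therefore be divided into at most $C(1+M^6)$ intervals $J$ on which $X_J\le2C\|\nabla A(\min J)\|$. This proves the bound for $\|\nabla A(z)\|$, and also bounds $\|\nabla A\|_{L^3_IL^6}$. By Sobolev's inequality and \eqref{CZ},
\[
\|F\|_4^4\le\|F\|\,\|F\|_6^3\le CM^4\|\nabla A\|_6^3,
\]
so $\|F\|_{L^4_IL^4}\le C(Z,\|A_0\|_{H^1})$. For $A_0\in H^1$ we apply these estimates to $A^j$ and let $j\to\infty$. Here $A^j\to A$ in $C(I;H^1)$, and $F[A^j]\to F[A]$ in $L^1_IL^2$ by Proposition \ref{stab}. \qed

\section{\textbf{Global well-posedness for the system with relaxation}}

We now consider a crystal $\Omega=[0,L]\times\R^2$ crossed in opposite directions by two mutually incoherent beams. With $A=(A^+,A^-)$ and $|A|^2=|A^+|^2+|A^-|^2$, the system is
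\begin{equation}\label{ZAt}
\begin{cases}
\pm i\partial_zA^\pm+\Delta A^\pm=-aF_1A^\pm,\qquad t\ge0,\ (z,x)\in\Omega,\\
\mu\,\partial_t\dv(\varepsilon F)+\dv\big((1+|A|^2)F\big)=\partial_1|A|^2,\\
A^+|_{z=0}=A_0^+,\qquad A^-|_{z=L}=A_0^-,\qquad F|_{t=0}=\Fin .
\end{cases}
\end{equation}
The input $A_0=(A_0^+,A_0^-)$ does not depend on $t$. By a \emph{global solution} we mean a distributional solution with
\[
A\in C([0,\infty)\times[0,L];L^2),\qquad F\in C\big([0,\infty);L^2([0,L];\cG)\big),
\]
such that $\|A(t)\|_{L^\infty_zH^1}+\|F(t)\|_{L^4(\Omega)}$ is locally bounded in $t$. The subscript $z$ refers to the interval $[0,L]$.

\begin{theorem}\label{th2}
Let $a=\pm1$, $\mu,L>0$, $A_0^\pm\in H^1(\R^2)$ and $\Fin\in C([0,L];\cG\cap H^1)$.
\begin{enumerate}
\item[(i)] System \eqref{ZAt} has a unique global solution, and $\|\nabla F(t)\|_{L^2(\Omega)}$ is locally bounded in $t$.
\item[(ii)] Suppose that $A_0^-=0$. Let $A^*$ be the solution of \eqref{ZA} with datum $A_0^+$, and let $F^*=F[A^*]$. There is a constant $C$, independent of $t$ and $\mu$, such that
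\begin{gather*}
\|A^+(t)\|_{L^\infty_zH^1}+\|\nabla F(t)\|_{L^2(\Omega)}\le C,\\
\|A^+(t)-A^*\|_{L^\infty_zL^2}+\|F(t)-F^*\|_{L^2(\Omega)}\le Ce^{-t/\mu}.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
Rescaling $t$, we take $\mu=1$. All constants may depend on $\varepsilon$. Let $\Pi$ be the orthogonal projection on $\cG$. The second equation reads
\begin{equation}\label{debye}
\Pi\varepsilon\,\partial_tF+F=\Pi\big(|A|^2(\be-F)\big).
\end{equation}
The operator $\Pi\varepsilon$ is an isomorphism of $\cG$, and the norm $|H|_\varepsilon=(\int\varepsilon H\cdot H\,dx)^{1/2}$ satisfies $c\|H\|\le|H|_\varepsilon\le\|H\|$. For a global solution, the right-hand side of \eqref{debye} is bounded in $L^2(\Omega)$, locally in $t$. This justifies the energy identities below.

\smallskip
\noindent\textbf{Step 1: estimates for differences.}
Let $P$ be the identity or one of the $P_n$. Let $(A,F)$ and $(B,G)$ solve \eqref{ZAt} with the nonlinear terms of the Schr\"odinger equations replaced by $-aP(F_1A)+f$ and $-aP(G_1B)$, and with inputs $A_0$ and $B_0$. We write
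\begin{gather*}
w=A-B,\qquad H=F-G,\qquad \bar F=\tfrac12(F+G),\qquad\rho=\tfrac12(|A|^2+|B|^2),\\
D=\|w\|+\big\||w|\bar F\big\|,\qquad \delta=\|A_0-B_0\|+\sup_t\|f(t)\|_{L^1_zL^2},
\end{gather*}
where the supremum is taken over the time interval under consideration. We have
\[
|A|^2(\be-F)-|B|^2(\be-G)=(|A|^2-|B|^2)(\be-\bar F)-\rho H
\]
and $\big||A|^2-|B|^2\big|\le2|w|\sqrt\rho$. Testing the difference of the equations \eqref{debye} with $H$, we get
\begin{equation}\label{Hen}
\partial_t|H|_\varepsilon^2+2|H|_\varepsilon^2+\|\sqrt\rho\,H\|^2\le4D^2 .
\end{equation}
For fixed $t$ and any interval $J\subset[0,L]$, H\"older's inequality gives
\begin{equation}\label{Dest}
\|D\|_{L^2(J)}\le|J|^{1/2}\|w\|_{L^\infty_JL^2}+\|w\|_{L^q_JL^p}\|\bar F\|_{L^p_JL^q}.
\end{equation}

We claim that, for fixed $t$,
\begin{equation}\label{fixedt}
\|w\|_{L^\infty_zL^2}+p^{-1/2}\|w\|_{L^q_zL^p}\le C\big(\delta+\|H\|_{L^2(\Omega)}\big),
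\end{equation}
where $C$ depends only on $\|B_0\|$, $\|F\|_{L^2(\Omega)}$ and $\|G\|_{L^2(\Omega)}$. To see this, recall that the $P_n$ are uniformly bounded on $L^{4/3}$, and that $\|Vu\|_{L^{4/3}}\le\|V\|_{L^2}\|u\|_{L^4}$ on $J\times\R^2$. Divide $[0,L]$ into intervals on which $F$ and $G$ are small in $L^2_JL^2$, and apply Lemma \ref{str} with $p=4$, reversing $z$ for the second beam. We find first that $\|B\|_{L^4(\Omega)}\le C$. Since $F_1A-G_1B=F_1w+H_1B$, we then find that $\|w\|_{L^4(\Omega)}\le C(\delta+\|H\|_{L^2(\Omega)})$. One more application of Lemma \ref{str} gives \eqref{fixedt}.

Suppose that $F(t)$ and $G(t)$ have norm at most $R\ge1$ in $L^p_zL^q$ for $t_0\le t\le t_1$. Integrating \eqref{Hen} in $z$, and using \eqref{Dest}, \eqref{fixedt} and Gronwall's lemma, we obtain
\begin{equation}\label{gron}
\|H(t)\|_{L^2(\Omega)}\le Ce^{CpR^2(t-t_0)}\big(\|H(t_0)\|_{L^2(\Omega)}+\delta\big),\qquad t_0\le t\le t_1 .
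\end{equation}
Here $C$ depends only on $L$ and on the constant in \eqref{fixedt}.

We shall choose $p$ as follows. Interpolation and Ladyzhenskaya's inequality give
\[
\|F\|_q^p\le\|F\|^{p-4}\|F\|_4^4\le C\|F\|^{p-2}\|\nabla F\|^2 .
\]
Hence, if $m\ge1$, $y\ge8$, $\|F\|_{L^\infty_IL^2}\le m$ and $\|\nabla F\|_{L^2_IL^2}\le y$, then
\begin{equation}\label{logp}
\|F\|_{L^p_IL^q}\le Cm\qquad\text{for }p=2\log y .
\end{equation}

\smallskip
\noindent\textbf{Step 2: proof of (i).}
Replace $F_1A$ by $P_n(F_1A)$ and $A_0$ by $P_nA_0$. For given $F\in C([0,L];\cG)$, the Schr\"odinger equations are then linear differential equations in $P_nL^2$ which conserve the mass. Their solution $A\in C([0,L];L^2\cap L^\infty)$ is a Lipschitz function of $(A_0,F)$ on bounded sets. Thus \eqref{debye} becomes a differential equation in $C([0,L];\cG)$ whose vector field is Lipschitz on bounded sets. Testing it with $F$ gives
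\[
\tfrac12\partial_t|F|_\varepsilon^2+\|F\|^2\le\|A\|\,\big\||A|F\big\|-\big\||A|F\big\|^2\le\tfrac14\|A_0\|^2 .
\]
The solution $(A^{(n)},F^{(n)})$ is therefore global, and
\begin{equation}\label{mbound}
\|A^{(n)}(t,z)\|+\|F^{(n)}(t,z)\|\le m,
\end{equation}
where $m\ge1$ depends only on $\|A_0\|$ and $\sup_z\|\Fin(z)\|$. By Lipschitz dependence on the data and translation invariance, $\|\nabla F^{(n)}(t)\|_{L^2(\Omega)}$ is locally bounded for each $n$.

To make this bound independent of $n$, let
\[
y=8+\sup_{t_0\le t\le t_0+T_0}\|\nabla F^{(n)}(t)\|_{L^2(\Omega)} .
\]
Apply \eqref{gron} to $(A^{(n)},F^{(n)})$ and its translate by $h$, with $p$ as in \eqref{logp} and $R=Cm$. Dividing by $|h|$ and letting $h\to0$, we find
\[
y\le8+Cy^{CT_0}\big(\|\nabla F^{(n)}(t_0)\|_{L^2(\Omega)}+\|\nabla A_0\|\big),\qquad C=C(m,L).
\]
The choice $T_0=1/(2C)$ bounds $y$, and it is the same for every $t_0$. So on each interval $[0,T]$ the fields $\nabla F^{(n)}(t)$ are bounded in $L^2(\Omega)$ uniformly in $n$. Consequently $F^{(n)}(t)$ is bounded in $L^4(\Omega)$. By \eqref{fixedt}, applied to translates, $A^{(n)}(t)$ is bounded in $L^\infty_zH^1$.

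For $k>n$ we compare the two approximations, with $P=P_k$ and $f=a(P_k-P_n)(F^{(n)}_1A^{(n)})$. Multiplication maps $H^1\times H^1$ into $H^{1/2}$, so $\delta\le Cn^{-1/2}$. By \eqref{gron} and \eqref{fixedt} with $p=4$, the sequence $(A^{(n)},F^{(n)})$ converges in $C([0,T]\times[0,L];L^2)\times C([0,T];L^2(\Omega))$. The uniform bounds allow us to pass to the limit in the equations, and the limit inherits these bounds, including \eqref{mbound}. Uniqueness follows from \eqref{gron} and \eqref{fixedt} with $p=4$ and $\delta=0$.

\smallskip
\noindent\textbf{Step 3: a stability estimate uniform in time.}
From now on $A^-=0$, and we write $A$ for $A^+$. Let $(A,F)$ and $(B,G)$ be two such solutions, and let $I=[z_0,z_1]\subset[0,L]$. Suppose that $F(t)$ and $G(t)$ have norm at most $R\ge1$ in $L^p_IL^q$ for $0\le t\le T$. We claim that
\begin{equation}\label{unif}
\|H(T)\|_{L^2_IL^2}\le C\sqrt p\,R\,e^{CpR^2|I|}\Big(\sup_{0\le t\le T}\|w(t,z_0)\|+e^{-T}\|H(0)\|_{L^2_IL^2}\Big),
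\end{equation}
where $C$ depends only on $\varepsilon$.

For an interval $J\subset I$ with $|J|\le1$, set
\[
\wn{g}=\Big(\int_0^Te^{2(t-T)}g(t)^2dt\Big)^{1/2},\qquad X_J=\wn{\|w\|_{S(J)}},\qquad\eta=e^{-T}\|H(0)\|_{L^2_IL^2}.
\]
The quantity $X_J$ is finite, since $F_1A$ and $G_1B$ are bounded in $L^2(\Omega)$ on $[0,T]$. By \eqref{Dest} and Lemma \ref{str}, we have $\|D\|_{L^2(J)}\le K\|w\|_{S(J)}$ with $K=C\sqrt p\,R\ge1$. Multiplying \eqref{Hen} by $e^{2(t-T)}$ and integrating over $[0,T]\times J$, we obtain
\begin{equation}\label{weighted}
\max\Big\{c\|H(T)\|_{L^2_JL^2},\ \wn{\|\sqrt\rho\,H\|_{L^2_JL^2}}\Big\}\le\eta+2KX_J .
\end{equation}
On the other hand $F_1A-G_1B=\bar F_1w+\frac12(A+B)H_1$, so that $\|F_1A-G_1B\|\le D+\|\sqrt\rho\,H\|$. The equation for $w$ and \eqref{weighted} give
\[
X_J\le\wn{\|w(\cdot,\min J)\|}+|J|^{1/2}(3KX_J+\eta).
\]
If $|J|\le(6K)^{-2}$, it follows that $X_J\le2\wn{\|w(\cdot,\min J)\|}+\eta$. We cover $I$ by at most $1+36K^2|I|$ such intervals and iterate, using $\wn{\|w(\cdot,\max J)\|}\le X_J$. Together with \eqref{weighted}, this proves \eqref{unif}.

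\smallskip
\noindent\textbf{Step 4: proof of (ii).}
Assume that $b=\sup_{t\ge0}\|\nabla A(t,z_0)\|$ is finite, as it is for $z_0=0$. Let $I=[z_0,z_1]\subset[0,L]$ have length at most $\ell$, and let
\[
y=8+\sup_{0\le t\le T}\|\nabla F(t)\|_{L^2_IL^2},
\]
which is finite by (i). Apply \eqref{unif}, at each time up to $T$, to $(A,F)$ and its translates, with $p$ as in \eqref{logp}. We get
\[
y\le8+Cm(\log y)^{1/2}\,y^{Cm^2\ell}\big(b+\|\nabla\Fin\|_{L^2(\Omega)}\big).
\]
For $\ell=1/(2Cm^2)$ this bounds $y$ independently of $T$. Estimate \eqref{fixedt}, applied on $I$ to translates, then bounds $\|\nabla A(t,z)\|$ for all $t\ge0$ and $z\in I$. We can therefore repeat the argument from $z_1$. Finitely many steps give the first estimate in (ii). In particular, $F(t)$ is bounded in $L^4(\Omega)$ for $t\ge0$.

By Theorem \ref{th1}, $(A^*,F^*)$ is a time-independent global solution with the same input. Estimate \eqref{unif} with $I=[0,L]$ and $p=4$ gives
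\[
\|F(T)-F^*\|_{L^2(\Omega)}\le Ce^{-T}\|\Fin-F^*\|_{L^2(\Omega)},
\]
and \eqref{fixedt} gives the same decay for $A(T)-A^*$ in $L^\infty_zL^2$.
\end{proof}

\section{\textbf{Concluding Remarks}}

\subsection{Data in $L^2$}
For $A_0\in L^2$, global distributional solutions of \eqref{ZA} still exist. Indeed, \eqref{Wbound} bounds $A_n$ in $S(I)$ for every bounded interval $I$. By local smoothing \cite{CS}, $A_n$ is bounded in $L^2_IH^{1/2}_{\rm loc}$, while $\partial_zA_n$ is bounded in $L^\infty_IH^{-2}$. A subsequence thus converges to some $A$ in $L^2_{\rm loc}$. We may also assume that $F[A_n]\rightharpoonup F$ and $A_nF[A_n]\rightharpoonup AF$ in $L^2_IL^2$. Writing $|A_n|^2F[A_n]=\overline{A_n}\,(A_nF[A_n])$, we can pass to the limit in both equations. We do not know whether these solutions are unique. Note that the length \eqref{length} tends to zero with $\alpha$.

\subsection{Counterpropagating beams}
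The proof of Theorem \ref{th2}(i) proceeds by steps in $t$ and uses $\mu>0$ in an essential way. The proof of (ii) proceeds by steps in $z$ and requires all the light to travel in one direction. We make no claim of convergence for two counterpropagating beams, a configuration in which instabilities are observed; see the review \cite{PBDK}.

\subsection{Comparison with related models}
The table places our results next to those for the two usual simplifications of \eqref{ZA} in the plane.

\medskip
\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Model} & \textbf{Conserved energy} & \textbf{Large data, $a=1$}\\
\hline\hline
Davey--Stewartson \eqref{DS} & yes & blow-up occurs \cite{GS}\\
\hline
Saturated Schr\"odinger equation & yes & global in $L^2$ and $H^1$ \cite{BS}\\
\hline
Zozulya--Anderson \eqref{ZA} & none known & global in $H^s$, $s>0$ (Theorem \ref{th1})\\
\hline
With relaxation \eqref{ZAt} & none known & global in $H^1$ (Theorem \ref{th2})\\
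\hline
\end{tabular}
\end{center}

\end{document}
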